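\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ad}{\mathbb{A}^\dagger}
\newcommand{\Bd}{\mathbb{B}^\dagger}

\begin{document}
\title{\textbf{Boundary dressing phase and wrapping corrections of ABJM open spin chain from giant graviton}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymptotic Bethe equations for determinant like operators in ABJM theory were proposed in 2019. We show that the reflection factor used there conflicts with the gauge theory at four loops, and we replace it. Under stated minimality conditions the boundary crossing equation has a unique solution up to an overall sign. It contains a new boundary dressing phase with kernel $\log(\pi u\coth\pi u)$, and it passes tests at two loops, at four loops and in the classical limit. We give the corrected all loop Bethe equations. We then go beyond the asymptotic regime and evaluate the leading L\"uscher correction in closed form, at any length, for any real solution of the Bethe equations in an $SU(2)\times SU(2)$ sector. It is always a polynomial in $\pi^2$. This yields a prediction for the eight-loop anomalous dimension of the shortest unprotected one-magnon operator.
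\end{abstract}

\section{Introduction}
The planar spectrum of single trace operators in ABJM theory \cite{ABJM} is well understood. The two-loop spin chain \cite{MZ} led to an asymptotic Bethe ansatz \cite{GV,AN}, and finite size effects were then included by the Y-system \cite{GKV,BFT,GLM} and the quantum spectral curve \cite{QSC}. Much less is known about open strings ending on the maximal giant graviton, a D4-brane wrapping $\mathbb{CP}^2\subset\mathbb{CP}^3$. They are dual to the operators
\be
O_W=\epsilon_{a_1\dots a_N}\epsilon^{b_1\dots b_N}X^{a_1}_{b_1}\cdots X^{a_{N-1}}_{b_{N-1}}W^{a_N}_{b_N},
\ee
where $W$ is a word of $\ell$ fields. For even $\ell$ we take $X=A_1B_1$ with vacuum $W=A_2B_2\cdots A_2B_2$, and the string runs from the brane $\det A_1$ to the brane $\det B_1$. For odd $\ell$ we take $X=A_1$ with vacuum $W=A_2B_2\cdots B_2A_2$, and both ends lie on $\det A_1$. We set $\eta=(-1)^{\ell+1}$.

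For even $\ell$, the two-loop Hamiltonian was computed in \cite{COW} and its integrability was proved in \cite{BCOW}. Chen \cite{Chen} proposed all loop asymptotic Bethe equations, in analogy with the $Y=0$ brane of $\mathcal N=4$ super Yang-Mills (SYM) theory \cite{HM}. To our knowledge this is the only all loop proposal for these operators, and no wrapping correction has been computed. The proposal was tested at two loops only, and its scalar factor has branch points at $x^\pm=\pm i$.

In this paper we find that the scalar factors of the two types of magnon are instead
\be\label{main}
R_0^A(p)=-R_0^B(p)=\pm\left[\sigma(p,-p)\frac{\Omega(x^+)}{\Omega(x^-)}\right]^{1/2},\qquad
\log\Omega(x)=\oint_{|w|=1}\frac{dw}{2\pi i}\,\frac{\log(\pi u_w\coth\pi u_w)}{x-w}.
\ee
Here $\sigma$ is the bulk dressing factor, $u_w=h(w+1/w)$, and $h=h(\lambda)$ is the interpolating function. The resulting spectrum differs from that of \cite{Chen} from four loops on. The new factor also controls the wrapping corrections, for which we derive the closed formula (\ref{wrap}). For $W=B_1^\dagger B_2$ we obtain the anomalous dimension
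\be\label{eight}
\Delta=h^2-h^4+\Big(2-\frac{\pi^2}{3}\Big)h^6+\Big(-5+\frac{4\pi^2}{3}-4\zeta(3)+\frac{13\pi^4}{60}+\frac{31\pi^6}{945}\Big)h^8+\cdots .
\ee

Contour integrals like (\ref{main}), with the kernel $\log(\sinh 2\pi u/2\pi u)$, were introduced for the SYM Wilson line in \cite{CMS,Drukker} and applied to the ABJM Wilson line in \cite{CGL,CFGI}. Our notion of minimality is modelled on Volin's treatment of the bulk phase \cite{Volin}. As in \cite{Chen}, we assume that integrability holds at all loops and that reflection preserves the type of a magnon. For wrapping we also rely on the boundary L\"uscher formula and the bound state transfer matrices of \cite{BP,BNPS}.

The plan is as follows. Section \ref{sec2} collects the bulk data. In section \ref{sec3} we derive the boundary crossing equation and find its minimal solution. Section \ref{sec4} gives the Bethe equations, and section \ref{sec5} tests them at four loops. Wrapping corrections are computed in section \ref{sec6}, and section \ref{sec7} concludes. Appendix \ref{appA} treats the analytic continuation of $\sigma$.

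\section{The bulk S-matrices}\label{sec2}
We write $f^{[k]}(u)=f(u+ik/2)$, $f^\pm=f^{[\pm1]}$ and $f^{\pm\pm}=f^{[\pm2]}$. The kinematics is
\be
x+\frac1x=\frac uh,\qquad e^{ip}=\frac{x^+}{x^-},\qquad \epsilon(p)=\frac12\sqrt{1+16h^2\sin^2\frac p2},
\ee
with $|x^\pm|>1$ on the physical sheet. There are two $\mathfrak{su}(2|2)$ multiplets of magnons, A and B. Up to signs, their bosonic components $(1,2)$ are $(B_1^\dagger,A_1)$ and $(A_1^\dagger,B_1)$ respectively. The S-matrices are $\mathbb S^{AA}=\mathbb S^{BB}=S_0S$ and $\mathbb S^{AB}=\mathbb S^{BA}=\tilde S_0S$ \cite{AN,Chen}. The invariant matrix $S$ acts as $1$ on the symmetric product of two bosons, and
\be\label{S0}
\tilde S_0(p_1,p_2)=e^{-\frac i2(p_1-p_2)}\sigma(p_1,p_2),\qquad S_0(p_1,p_2)=\frac{u_1-u_2+i}{u_1-u_2-i}\,\tilde S_0(p_1,p_2).
\ee
The dressing factor \cite{BES} has the representation \cite{DHM}
\be\label{DHM}
\begin{split}
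-i\log\sigma&=\chi(x_1^+,x_2^+)-\chi(x_1^+,x_2^-)-\chi(x_1^-,x_2^+)+\chi(x_1^-,x_2^-),\\
i\chi(x,y)&=-\oint\frac{dw}{2\pi i}\oint\frac{dw'}{2\pi i}\frac{\mathcal L(u_w-u_{w'})}{(w-x)(w'-y)},\qquad \mathcal L(s)=\log\frac{\Gamma(1+is)}{\Gamma(1-is)}.
\end{split}
\ee

Let $\tau$ be the coordinate on the rapidity torus and $\omega_2$ its imaginary half period. Reflection $p\to-p$ is $\tau\to-\tau$, or $x^\pm\to-x^\mp$. Crossing $p\to\bar p$ is $\tau\to\tau+\omega_2$, or $x^\pm\to1/x^\pm$, and $e^{i\bar p/2}=e^{-ip/2}$. The dressing factor obeys \cite{AF}
\be
\sigma(\tau_1,\tau_2)\sigma(\tau_1,\tau_2-\omega_2)=e^{ip_1}g_{12},\qquad
\sigma(\tau_1,\tau_2)\sigma(\tau_1+\omega_2,\tau_2)=e^{-ip_2}g_{12},
\ee
where $g_{12}=\frac{x_1^--x_2^+}{x_1^--x_2^-}\,\frac{1-1/(x_1^+x_2^+)}{1-1/(x_1^+x_2^-)}$. In particular
\be
\sigma(p,-p)\sigma(p,-\bar p)=e^{ip}\frac{2h(1+x^+x^-)}{u^+(x^++x^-)},\qquad
\sigma(p,-\bar p)\sigma(\bar p,-\bar p)=e^{-ip}\frac{u^-(x^++x^-)}{2h(1+x^+x^-)}.
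\ee
Their product is the identity of \cite{CC},
\be\label{CC}
\sigma(p,-p)\,\sigma(\bar p,-\bar p)\,\sigma^2(p,-\bar p)=\frac{u^-}{u^+}.
\ee

We will also need the mirror sheet $|x^+|>1>|x^-|$. It is reached by moving $u$ down through the cut of $x^-$ at $\mathrm{Im}\,u=\frac12$, and its real axis is the line $\tau\in-\omega_2/2+\mathbb R$. If $p$ is the mirror point with rapidity $u$, then $-\bar p$ is the mirror point with rapidity $-u$. We call the part $0\le\mathrm{Im}\,u\le\frac12$ of this sheet the mirror strip. In appendix \ref{appA} we show that there
\be\label{sigmamirror}
\sigma(p,-p)=\frac{\Gamma(1+2iu^-)}{\Gamma(1-2iu^-)}\times(\text{analytic and nonzero}).
\ee
We also show that $\sigma(p,-\bar p)$ is regular for real mirror rapidity and equals $1$ at $u=0$.

\section{Boundary reflection matrices}\label{sec3}
\subsection{Boundary $\mathfrak{su}(1|2)$ symmetry and the sign in boundary crossing}
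The residual symmetry fixes the reflection matrices up to scalars \cite{HM,Chen}, which must be unitary:
\be\label{Rmat}
\mathbb R^\alpha(p)=R_0^\alpha(p)\diag(e^{-ip/2},-e^{ip/2},1,1),\qquad R_0^\alpha(p)R_0^\alpha(-p)=1,\qquad\alpha=A,B.
\ee
The crossing equation follows by reflecting a singlet \cite{HM,AN2,Chen}. In terms of Zamolodchikov-Faddeev operators the two singlets are
\be
\begin{split}
\mathbb I_1(p)&=\Ad_1(p)\Bd_2(\bar p)-\Ad_2(p)\Bd_1(\bar p)+\cdots,\\
\mathbb I_2(p)&=\Bd_2(p)\Ad_1(\bar p)-\Bd_1(p)\Ad_2(\bar p)+\cdots,
\end{split}
\ee
where the dots are fermion bilinears. The relative sign of $\mathbb I_1$ and $\mathbb I_2$ matters. The full charge conjugation matrix is symmetric on bosons, so $\Ad_1\Bd_2$ and $\Bd_2\Ad_1$ must have the same coefficient.

The boundary operator $\mathcal B$ \cite{GZ} satisfies $\mathbb I_1(p)\mathcal B=\mathbb I_2(-\bar p)\mathcal B$. Reflecting the last particle on each side gives
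\be
\begin{split}
\mathbb I_1(p)\mathcal B&=-R_0^B(\bar p)\big[e^{-ip/2}\Ad_1(p)\Bd_2(-\bar p)+e^{ip/2}\Ad_2(p)\Bd_1(-\bar p)+\cdots\big]\mathcal B,\\
\mathbb I_2(-\bar p)\mathcal B&=R_0^A(-p)\big[e^{ip/2}\Bd_2(-\bar p)\Ad_1(p)+e^{-ip/2}\Bd_1(-\bar p)\Ad_2(p)+\cdots\big]\mathcal B.
\end{split}
\ee
We project on the symmetric product of the two bosons, whose coefficient in both brackets is $\cos\frac p2$. Exchanging the particles multiplies it by $\tilde S_0(p,-\bar p)=\sigma(p,-\bar p)$. Hence
\be\label{crossing}
R_0^A(p)\,R_0^B(\bar p)\,\sigma(p,-\bar p)=-1,
\ee
and likewise with $A\leftrightarrow B$. In \cite{Chen} the opposite relative sign of the singlets was used, which gives $+1$. The analogous sign for the Wilson line was found to be $-1$ in \cite{CGL}, by comparison with perturbation theory.

\subsection{The minimal solution}
Crossing always leaves a CDD ambiguity, which has to be removed by analyticity. As for the bulk phase \cite{Volin}, we take the dependence on $x^+$ and $x^-$ to factorize,
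\be\label{ansatz}
R_0^\alpha(p)^2=\sigma(p,-p)\frac{\Omega_\alpha(x^+)}{\Omega_\alpha(x^-)}.
\ee
We call a solution of this form \emph{minimal} if:
\begin{enumerate}
\item[(i)] $\Omega_\alpha$ is meromorphic for $x\neq0$, it is analytic and nonzero for $1\le|x|\le\infty$, and $\Omega_\alpha(\infty)=1$;
\item[(ii)] $R_0^\alpha$ has no zeros or poles in the mirror strip;
\item[(iii)] $\Omega_\alpha(x)$ grows at most exponentially in $u_x$ as $x\to0$ with $|\mathrm{Im}\,u_x|\le\frac12$.
\end{enumerate}
Conditions (i) and (ii) are the usual absence of zeros and poles between the physical and mirror lines. They are natural here, since the two-loop one-magnon spectrum \cite{COW} contains no boundary bound state. A power of $x$ in $\Omega_\alpha$ would only move the boundary, whose position is fixed below. We now show that \emph{the minimal solutions of unitarity and crossing are exactly the two given in (\ref{main})}.

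Squaring (\ref{crossing}) and using (\ref{CC}), we find
\be\label{H}
H(x^+)=H(x^-),\qquad H(x)=\frac{\Omega_A(x)\Omega_B(1/x)}{u_x}.
\ee
By (i) this identity extends over the rapidity torus. The map $(x^+,x^-)\to(1/x^+,x^-)$ preserves the torus, so $H(x)=H(1/x)$. This has two consequences. First, $H$ is a meromorphic function of $u$, with period $i$ by (\ref{H}). Second, $\Omega_A/\Omega_B$ is invariant under $x\to1/x$. It is then analytic on the whole sphere, so $\Omega_A=\Omega_B\equiv\Omega$.

Unitarity says that $\Omega(x)/\Omega(-x)$ takes the same value at $x^+$ and $x^-$. Iterating $u\to u+i$ shows that it equals its value at infinity, which is $1$. Thus $\Omega$ is even and $H(u)$ is odd.

In the mirror strip put $v=u^-$ and write $\Omega(x^-)=vH(v)/\Omega(1/x^-)$. By (\ref{sigmamirror}),
\be\label{Rmirror}
R_0^\alpha(p)^2=\frac{\Gamma(1+2iv)}{\Gamma(1-2iv)\,vH(v)}\times(\text{analytic and nonzero}),\qquad-\tfrac12\le\mathrm{Im}\,v\le0.
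\ee
In this range the ratio of gamma functions has no poles, and its only zero is a simple one at $v=-i/2$. By (ii), $H$ has a simple pole at $0$, a simple zero at $-i/2$, and no other zeros or poles in this range. Since $H$ is odd and periodic, it has the same zeros and poles as $\coth\pi v$ everywhere.

Therefore $H(v)\tanh\pi v$ is entire, even, periodic and free of zeros. By (iii) it is a Laurent polynomial in $e^{2\pi v}$. Having no zeros it is a monomial, and being even it is a constant. We conclude that
\be\label{RH}
\Omega(x)\Omega(1/x)=e^{-c_0}\,\pi u_x\coth\pi u_x
\ee
for some constant $c_0$. Since $\log\Omega$ is analytic for $|x|\ge1$ and vanishes at infinity, it is determined by the Fourier expansion on the unit circle:
\be\label{cr}
\log(\pi u_w\coth\pi u_w)=c_0+\sum_{r\ge1}c_r(w^{2r}+w^{-2r}),\qquad \log\Omega(x)=\sum_{r\ge1}\frac{c_r}{x^{2r}}.
\ee
This is the integral in (\ref{main}).

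Conversely, $\pi u\coth\pi u$ is analytic and positive for real $u$. So (\ref{cr}) converges slightly inside the unit circle, and (\ref{RH}) continues $\Omega$ to all $x\ne0$. Conditions (i)--(iii) and equation (\ref{H}) then hold.

It remains to fix the signs. Let $R(p)$ be the square root of (\ref{ansatz}) which equals $1$ at $p=0$. It is unitary, and by (\ref{Rmirror}) it is analytic and nonzero in the mirror strip. On the real mirror line
\be
R(p)R(\bar p)\sigma(p,-\bar p)=\frac{R(p)}{R(-\bar p)}\,\sigma(p,-\bar p)
\ee
is continuous and squares to one. At $u=0$ we have $p=-\bar p$, so its value is $+1$. Thus (\ref{crossing}) holds if and only if $R_0^A=-R_0^B=\pm R$, as claimed.

\subsection{Comparison with two loops and with strong coupling}\label{sec33}
The relative sign of $R_0^A$ and $R_0^B$ was obtained without perturbative input, so it can be tested. Place the $j$-th field of $W$ at position $j/2$. At the $\det A_1$ end, the two-loop wave functions of \cite{COW} obey
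\be
\begin{array}{ll}
B_1^\dagger:\ \text{Neumann at }0,\qquad&A_1:\ \text{Dirichlet at }\tfrac12,\\[2pt]
A_1^\dagger:\ \text{Dirichlet at }0,&B_1:\ \text{Neumann at }\tfrac12.
\end{array}
\ee
In our conventions propagation over a distance $d$ gives $e^{-ipd}$. Measured from the point $\frac14$, these amplitudes are exactly (\ref{Rmat}) with $R_0^A=1$ and $R_0^B=-1$. This confirms the relative sign and selects the upper sign in (\ref{main}) for $\det A_1$. At the $\det B_1$ end the two types are interchanged, which selects the lower sign. For either type, the product of the scalar factors at the two ends is $\eta R^2$.

The two reference points are a distance $\ell/2$ apart. Let $J$ be the charge under which $A_2$ and $B_2$ carry $\frac12$. With one scalar magnon $\ell=2J+1$, so the strip has width $J+\frac12$.

The brane $A_1=0$ is the fixed locus of the isometry $A_1\to-A_1$. At large $h$ the method of images applies as in \cite{HM}, and the reflection phase of order $h$ must be half that of $\sigma(p,-p)$. Our solution has this property because $\Omega$ stays finite. Indeed, up to a constant the kernel in (\ref{cr}) tends in the mean to $\log|w+1/w|$, so for fixed $|x|>1$
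\be\label{strong}
\Omega(x)\to\Omega_\infty(x)=\sqrt{1+x^{-2}}.
\ee
The proposal of \cite{Chen} is $R_0^A=R_0^B$ with $(R_0^\alpha)^2=-\sigma(p,-p)\,\Omega_\infty(x^+)/\Omega_\infty(x^-)$. Its Bethe equations thus use the strong coupling limit of $\Omega$ at all couplings.

\section{Asymptotic Bethe ansatz equations}\label{sec4}
Consider $K=K_A+K_B$ magnons with rapidities $u_{\alpha,j}$, and define
\be
Q_\alpha(u)=\prod_{j=1}^{K_\alpha}(u^2-u_{\alpha,j}^2),\qquad Q=Q_AQ_B,
\ee
\be
r(x)=\prod_{j=1}^K\frac{(x-x_j^-)(x+x_j^+)}{(x-x_j^+)(x+x_j^-)},\qquad\Sigma(p)=\prod_{j=1}^K\sigma(p,p_j)\sigma(p_j,-p).
\ee
Suppose first that all magnons are in component 1, and carry one of type $\alpha$ around the strip. Propagation gives $e^{-ip(2J+1)}$ and the two reflections give $\eta R^2e^{-ip}$. By (\ref{S0}), scattering twice with each of the other magnons gives
\be
-e^{-ip(K-1)}\frac{u^-}{u^+}\frac{Q_\alpha^{++}}{Q_\alpha^{--}}\frac{\Sigma(p)}{\sigma(p,-p)}.
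\ee
The product of these three factors must be $1$.

For general states the matrix part is diagonalized by the double row transfer matrix of the $Y=0$ brane \cite{Galleas,BNPS}, exactly as in \cite{Chen}. This step is independent of the scalar factors. It introduces $K^{II}$ roots $y_k$ and $K^{III}$ roots $w_l$. Let $Q_y=\prod_k(u^2-u_{y_k}^2)$, $Q_w=\prod_l(u^2-w_l^2)$ and
\be
n=2J+1+K-K^{II}.
\ee
The Bethe equations are
\be\label{BAE}
\begin{split}
-1&=\eta\left(\frac{x^-}{x^+}\right)^{n}\frac{u^-}{u^+}\,\frac{\Omega(x^+)}{\Omega(x^-)}\,\Sigma\,\frac{Q_\alpha^{++}}{Q_\alpha^{--}}\prod_{k}\frac{(x^-)^2-y_k^2}{(x^+)^2-y_k^2}\,\bigg|_{u_{\alpha,j}},\\
1&=r(y_k)\frac{Q_w^-}{Q_w^+}\bigg|_{u_{y_k}},\qquad\qquad
-1=\frac{u^-}{u^+}\frac{Q_y^-Q_w^{++}}{Q_y^+Q_w^{--}}\bigg|_{w_l},
\end{split}
\ee
and the asymptotic anomalous dimension is $\sum_j(\epsilon(p_j)-\frac12)$. For $\eta=-1$ they have the same $h\to0$ limit as the equations of \cite{Chen}, so the two-loop spectrum is unchanged.

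\section{Weak coupling limit}\label{sec5}
\subsection{One magnon}
For a single scalar magnon the quantization condition is
\be
e^{inp}=\eta\,\sigma(p,-p)\frac{\Omega(x^+)}{\Omega(x^-)},
\ee
with $n=\ell+1$ for component 1 and $n=\ell-1$ for component 2. In both cases $\eta=(-1)^n$. At leading order $p=p_0=\pi m/n$, where $0<m<n$ and $m\equiv n\pmod 2$. We put $\kappa=4\sin^2(p_0/2)$.

From $\log(s\coth s)=s^2/3-7s^4/90+\cdots$ we get
\be\label{c1}
c_1=\frac{\pi^2}{3}h^2-\frac{14\pi^4}{45}h^4+\mathcal O(h^6),\qquad c_r=\mathcal O(h^{2r}).
\ee
We also have $1/(x^+x^-)=\kappa h^2(1-2\kappa h^2)+\cdots$ and $-i\log\sigma(p,-p)=-8\zeta(3)\kappa^2h^6\sin p_0+\cdots$. Hence
\be
n(p-p_0)=-\big[2c_1\kappa h^2(1-2\kappa h^2)+8\zeta(3)\kappa^2h^6\big]\sin p_0+\mathcal O(h^8).
\ee
Inserting this in the dispersion relation and using $4\sin^2p_0=\kappa(4-\kappa)$, we find through eight loops
\be\label{ABA1}
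\Delta_{\rm as}=\kappa h^2-\kappa^2h^4+2\kappa^3h^6-5\kappa^4h^8-\frac{\kappa^2(4-\kappa)}{n}\big[c_1h^4(1-4\kappa h^2)+4\zeta(3)\kappa h^8\big].
\ee
By (\ref{c1}) the new phase first contributes at six loops. In contrast $\Omega_\infty$ has $c_1=\frac12$, and would give the four-loop term $-\kappa^2(4-\kappa)h^4/2n$.

\subsection{A four-loop test}
The gauge theory decides between the two without any assumption of integrability. Take both ends on $\det A_1$ and
\be
W=A_{i_0}B_2A_{i_1}B_2\cdots B_2A_{i_{M+1}},\qquad i_j\in\{1,2\}.
\ee
The end sites are frozen to $i_0=i_{M+1}=2$, because otherwise the operator factorizes and decouples in the planar limit \cite{COW}. Through four loops the bulk Hamiltonian is $\sum_j[(h^2-4h^4)(1-P_{j,j+1})+h^4(1-P_{j,j+2})]$, where $P$ permutes the labels $i_j$ \cite{MOS,Leoni}.

A connected four-loop diagram acts on at most five fields. If one of them belongs to the determinant, a planar diagram reaches at most the four outermost fields of $W$. At the left end these include only one free label, $i_1$, which cannot change by charge conservation. The vacuum is protected, so the boundary term contains a single unknown constant $c$:
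\be
\begin{split}
H={}&(h^2-4h^4)\sum_{j=1}^{M-1}(1-P_{j,j+1})+h^4\sum_{j=1}^{M-2}(1-P_{j,j+2})\\
&+(h^2+c\,h^4)(q_1+q_M)+h^4(q_2+q_{M-1}).
\end{split}
\ee
Here $q_j$ projects on $i_j=1$, and the last term is the bulk interaction with a frozen site.

On one-magnon states $H=h^2\mathcal D-h^4\mathcal D^2+(c+2)h^4(q_1+q_M)$, where $\mathcal D$ is the Dirichlet lattice Laplacian. Its normalized eigenfunctions are $\sqrt{4/n}\,\sin(jp_0)$, with $n=2M+2$ and eigenvalue $\kappa$. First order perturbation theory gives
\be
\Delta=\kappa h^2-\kappa^2h^4+2(c+2)\frac{\kappa(4-\kappa)}{n}h^4+\cdots.
\ee
Agreement with (\ref{ABA1}) at order $h^4$ requires $2(c+2)=-\kappa\,c_1|_{h=0}$ for every allowed $\kappa$. Therefore
\be
c_1|_{h=0}=0,\qquad c=-2.
\ee
No value of $c$ reproduces the reflection factor of \cite{Chen}, while (\ref{c1}) passes the test.

The value $c=-2$ gives a further check. The state with $i_1=\dots=i_M=1$ then has energy $h^2-h^4$ per end. Seen from the vacuum $A_1B_2$ each end is of the $Z=0$ type. The shortening argument of \cite{HM} fixes its energy to be $\frac12(\sqrt{1+4h^2}-1)$ in our normalization, and this expands to $h^2-h^4$.

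\section{Wrapping corrections}\label{sec6}
\subsection{Asymptotic Y-functions}
We consider the $SU(2)\times SU(2)$ sector whose impurities are $B_1^\dagger$ and $A_1^\dagger$. It has no auxiliary roots, so $n=\ell+1$ and $\eta=(-1)^n$. We take $n\ge3$, and assume that the zeros of each $Q_\alpha$ are real and simple. At leading order they obey
\be\label{BAE0}
\frac{Q_\alpha(u_j+i)}{(u_j^+)^{n+1}}=-\eta\,\frac{Q_\alpha(u_j-i)}{(u_j^-)^{n+1}}.
\ee

We use three results from the literature. The first is the boundary L\"uscher formula proposed in \cite{BP}. In that prescription the shift of the momenta affects the energy one order later, and the leading correction is
\be\label{Luscher}
\delta\Delta=-\sum_{a\ge1}\int_0^\infty\frac{du}{2\pi}\,\big(Y_a^A+Y_a^B\big).
\ee
Here $Y_a^\alpha$ is the double row transfer matrix eigenvalue for a mirror bound state of $a$ magnons, including its propagation factor. The second is that the constituents of an ABJM mirror bound state alternate in type \cite{BFT,GLM}. With $\alpha_1=\alpha$ and $\alpha_{k+1}\ne\alpha_k$ we thus have
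\be\label{Y}
Y_a^\alpha=T_a\prod_{k=1}^a\varphi_{\alpha_k}^{[a+1-2k]},\qquad
\varphi_\alpha=\eta\left(\frac{x^-}{x^+}\right)^n\frac{u^-}{u^+}\frac{\Omega(x^+)}{\Omega(x^-)}\frac{\Sigma}{r(x^+)}\frac{Q_\alpha^{++}}{Q_\alpha^{--}},
\ee
where only $x^{[-a]}$ is continued inside the unit circle. The third is the matrix part,
\be\label{T}
T_a=\frac{(-1)^a}{u^{[-a]}}\Big[(a+1)u-au^-r_a-au^+\bar r_a+(a-1)u\,r_a\bar r_a\Big],
\ee
with $r_a=r(x^{[a]})$ and $\bar r_a=1/r(1/x^{[-a]})$. This is eq.~(3.32) of \cite{BNPS}, where it was conjectured and checked against explicit bound state transfer matrices. The normalization is such that $Y_1^\alpha(u_{\alpha,j})=-1$ is (\ref{BAE}).

Put $z=u+ia/2$ and $v=u-ia/2$. As $h\to0$ we have $x^{[-a]}/x^{[a]}\simeq h^2/zv$ and $r(x(u))\to Q^+/Q^-$. Also $\Sigma\to1$, because $\chi(x,y)$ vanishes at large $y$. The boundary phase survives in this limit, since by (\ref{RH})
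\be\label{tanh}
\frac{\Omega(x^{[a]})}{\Omega(x^{[-a]})}\to\frac{\tanh\pi v}{\pi v}.
\ee
With $\Omega_\infty$ this ratio would be $\pm h/v$, and the Y-functions would start at an odd loop order.

Define an even polynomial $E$ and odd polynomials $O,U$ by
\be
Q(z\pm\tfrac i2)=E(z)\pm iO(z),\qquad U(z)=zE(z)-z^2O(z).
\ee
Using $2u=z+v$ and $ia=z-v$, the bracket in (\ref{T}) becomes
\be\label{V}
\frac{2i\,V(z,v)}{Q^{[a-1]}Q^{[1-a]}},\qquad V(z,v)=U(z)O(v)-U(v)O(z).
\ee
For one magnon $O=z$ and $U\propto O$, so this vanishes. At the next order the numerator is $4h^2au\,[\kappa zv-1/(\kappa zv)]$, see eq.~(4.18) of \cite{BNPS}. This again has the form (\ref{V}), provided that for $K=1$ we set
\be\label{U1}
O(z)=z,\qquad U(z)=-h^2\Big(\kappa z^3+\frac1{\kappa z}\Big).
\ee

The products in (\ref{Y}) telescope. The factors $1/r$ give $Q^{[1-a]}/Q^{[a+1]}$. The factors $Q_{\alpha_k}^{++}/Q_{\alpha_k}^{--}$ give $Q_\alpha^{[a+1]}Q_{\bar\alpha}^{[a-1]}/(Q_\beta^{[-a-1]}Q_{\bar\beta}^{[1-a]})$, where $\beta=\alpha_a$ and a bar denotes the other type. We introduce
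\be
D(z)=Q_A(z-\tfrac i2)Q_B(z+\tfrac i2),\qquad
F(z,v)=\frac{V(z,v)}{(zv)^{n+1}}\left[\frac1{D(z)D(v)}+\frac1{D(-z)D(-v)}\right].
\ee
Collecting all factors and using $\eta=(-1)^n$, we obtain
\be\label{Ysum}
Y_a^A+Y_a^B=\frac{2i\eta}{\pi}h^{2n}\tanh(\pi v)\,F_a(z,v),\qquad F_a(z,v)=(-1)^aF\big(z,(-1)^{a+1}v\big).
\ee

\subsection{Evaluating the sum and the integral}
The function $F$ satisfies
\be\label{Fsym}
F(z,v)=-F(v,z)=F(-z,-v),\qquad F(v,\pm v)=0.
\ee
It decays at least as the $n$-th power of each argument, so the sums below converge absolutely.

The Bethe equations imply one more property. Let $u_j$ be a zero of $Q$. Then $2iO(u_j^\pm)=\pm Q(u_j\pm i)$, and $U/O$ takes the same value $\mu_j$ at $u_j^+$ and $u_j^-$. This value is $-u_j^+u_j^-$ for $K\geq2$, and $-h^2(u_j^+/u_j^-+u_j^-/u_j^+)$ for (\ref{U1}). For a zero of $Q_A$ it follows that
\be
\Res_{v=u_j^\pm}\frac{V(z,v)}{v^{n+1}D(\pm v)}=\pm\frac{U(z)-\mu_jO(z)}{2iQ_A'(u_j)}\,\frac{Q_A(u_j\pm i)}{(u_j^\pm)^{n+1}}.
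\ee
By (\ref{BAE0}) the two residues differ by a factor $\eta$. Zeros of $Q_B$ are treated by exchanging $D(v)$ and $D(-v)$. Hence
\be\label{reslemma}
\Res_{v=u_j^+}F(z,\pm v)=\Res_{v=u_j^-}F(z,\mp v).
\ee

The expression (\ref{Ysum}) is even in $u$ by (\ref{Fsym}). It is also regular for real $u$: the pole of $\tanh\pi v$ at $u=0$ for odd $a$ is removed by $F(-v,v)=0$, and the pole at $u=u_j$ for $a=1$ is removed by $V(u_j^+,u_j^-)=0$. We extend the integral (\ref{Luscher}) to the real line and close it in the upper half plane. There are three kinds of poles.

First, there are poles at $v=u_j^+$ for $a\ge1$ and at $v=u_j^-$ for $a\ge2$. The former in the term $a$ and the latter in the term $a+1$ have the same $z$, and they cancel by (\ref{reslemma}). This mechanism is familiar from the Konishi operator \cite{BJ}.

Second, $\tanh\pi v$ has poles at $(z,v)=(is,it)$, with $s,t\in\mathbb Z+\frac12$, $|t|<s$ and $a=s-t$. The map $t\to-t$ changes the parity of $a$, so $F_{s+t}(is,-it)=-F_{s-t}(is,it)$. These poles cancel in pairs as well. Each of them would contribute a multiple of $1/\pi^2$ to the energy, and their cancellation relies on $\eta=(-1)^n$.

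Only the pole at $v=0$ remains. By (\ref{Fsym}) its residue is even in $a$ and vanishes for $a=0$, so
\be
\delta\Delta=\frac{\eta h^{2n}}{2\pi}\Res_{v=0}\,\tanh(\pi v)\sum_{a\in\mathbb Z}F_a(v+ia,v).
\ee
For small $v\ne0$, the term $F_a(v+ia,v)$ is the residue at $z=v+ia$ of
\be
\frac\pi2\Big[\coth\frac{\pi(z-v)}2\,F(z,-v)-\tanh\frac{\pi(z-v)}2\,F(z,v)\Big].
\ee
All residues of this function add up to zero. Those at $z=u_j^+$ and $z=u_j^-$ cancel by (\ref{Fsym}) and (\ref{reslemma}), because $z\to z+i$ exchanges the two hyperbolic functions. The sum over $a$ is therefore minus the residue at $z=0$. We now send $v\to-v$ in the first term and use
\be
\coth\frac{\pi(z+v)}2-\tanh\frac{\pi(z-v)}2=\frac{2\cosh\pi v}{\sinh\pi z+\sinh\pi v}.
\ee
This gives
\be
\delta\Delta=-\frac{\eta h^{2n}}2\Res_{v=0}\Res_{z=0}\frac{F(z,v)\sinh\pi v}{\sinh\pi z+\sinh\pi v}.
\ee
Since $V$ is divisible by $z+v$, the function is an ordinary double Laurent series and the residues commute. We may then antisymmetrize the kernel in $z$ and $v$. The two terms of $F$ contribute equally, and we arrive at
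\be\label{wrap}
\boxed{\ \delta\Delta=\frac{(-1)^n}{2}\,h^{2n}\,[z^nv^n]\left\{\frac{U(z)O(v)-U(v)O(z)}{D(z)D(v)}\;\frac{\sinh\pi z-\sinh\pi v}{\sinh\pi z+\sinh\pi v}\right\}\ }
\ee
where $[z^nv^n]$ extracts a coefficient of the expansion at the origin.

The leading wrapping correction is thus a polynomial in $\pi^2$, with coefficients rational in the Bethe roots. For $K\ge2$ it has order $h^{2\ell+2}$. Its degree in $\pi^2$ is then at most $\ell-1$, because $V$ is divisible by $zv(z^2-v^2)$. For $K=1$ it has order $h^{2\ell+4}$ and degree at most $\ell+1$.

\subsection{The shortest one-magnon operator}
For $W=B_1^\dagger B_2$ we have $n=3$, $p_0=\pi/3$, $\kappa=1$ and $D(z)=z^2-iz-1$. With $d=z-v$ and $s=z+v$, formula (\ref{wrap}) reads
\be
\delta\Delta=\frac{h^8}2[z^4v^4]\,(P\,k),\qquad P=\frac{d^2(z^2v^2-1)}{D(z)D(v)},\qquad k=\frac{s\tanh(\pi d/2)}{d\tanh(\pi s/2)}.
\ee
Only the terms of $P$ of even degree contribute. They are
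\be
P_{\rm even}=-d^2+d^2zv+d\,(z^5-v^5)+d^2(z^6+v^6)+\cdots,
\ee
while
\be
\begin{split}
k={}&1+\pi^2\frac{zv}3+\pi^4\Big(\frac{d^4}{120}-\frac{d^2s^2}{144}-\frac{s^4}{720}\Big)\\
&+\pi^6\Big(-\frac{17d^6}{20160}+\frac{d^4s^2}{1440}+\frac{d^2s^4}{8640}+\frac{s^6}{30240}\Big)+\cdots.
\end{split}
\ee
The coefficients of $z^4v^4$ at orders $\pi^0,\pi^2,\pi^4,\pi^6$ are $0$, $0$, $-17/90$ and $62/945$. Hence
\be
\delta\Delta=\Big(\frac{31\pi^6}{945}-\frac{17\pi^4}{180}\Big)h^8=\Big(31\zeta(6)-\frac{17}2\zeta(4)\Big)h^8.
\ee
Adding (\ref{ABA1}) with $n=3$ and $\kappa=1$ gives (\ref{eight}).

\section{Conclusion}\label{sec7}
We have determined the minimal reflection factors of the ABJM giant graviton and the resulting asymptotic Bethe equations, for strings ending on the same brane or on two different branes. The solution explains the pattern of Dirichlet and Neumann conditions seen at two loops. It also satisfies a four-loop constraint which the earlier proposal violates. We then reduced the leading wrapping correction in an $SU(2)\times SU(2)$ sector to a single series coefficient.

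Minimality remains an assumption, and our perturbative tests do not probe the full kernel. The terms of order $h^6$ and $h^8$ in (\ref{eight}) are predictions. A diagrammatic calculation of the six-loop term $-\pi^2h^6/3$ would test the first coefficient of the kernel directly. The functions (\ref{Y}) also provide the asymptotic data for a thermodynamic Bethe ansatz or a quantum spectral curve for these operators, which we have not constructed.

\appendix
\section{The bulk dressing factor on the mirror sheet}\label{appA}
We follow the method of \cite{AF}. The properties $\chi(x,y)=-\chi(y,x)=-\chi(-x,-y)$ give
\be\label{A1}
\log\sigma(p,-p)=2i\chi(x^+,-x^-)-i\chi(x^+,-x^+)-i\chi(x^-,-x^-).
\ee
On the unit circles expand $\mathcal L(u_x-u_y)=\sum_{r,s\in\mathbb Z}\mathcal L_{rs}x^ry^s$. Then (\ref{DHM}) says that $-i\chi(x,y)$ is the part of this sum with $r<0$ and $s<0$. To move both arguments inside the circle we write
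\be\label{A2}
\sum_{r<0,\,s<0}=\sum_{r\in\mathbb Z,\,s\in\mathbb Z}-\sum_{r\ge0,\,s\in\mathbb Z}-\sum_{r\in\mathbb Z,\,s\ge0}+\sum_{r\ge0,\,s\ge0}.
\ee
For $y=-x$ the two middle sums are equal, and we get
\be
-i\chi(x,-x)=\mathcal L(2u_x)-2\oint\frac{dw}{2\pi i}\frac{\mathcal L(u_w+u_x)}{w-x}+\sum_{r,s\ge0}\mathcal L_{rs}x^r(-x)^s.
\ee
The function $\mathcal L$ is analytic in the strip of half width $1$ around the real axis. So the last two terms are analytic for $|x|\le1$ and $|\mathrm{Im}\,u_x|<1$.

In the first term of (\ref{A1}) only one argument moves inside. Splitting only the sum over $s$ gives terms of the same two regular kinds. The second term of (\ref{A1}) needs no continuation. In the mirror strip $-\frac12\le\mathrm{Im}\,u^-\le0$, so the only singular contribution is $\mathcal L(2u^-)$. This proves (\ref{sigmamirror}).

For two points on the real mirror line, the first sum on the right of (\ref{A2}) gives $\mathcal L(u_1-u_2)$, which is regular. Thus $\log\sigma(p_1,p_2)$ is regular there, and by antisymmetry it vanishes at $p_1=p_2$. In particular $\sigma(p,-\bar p)=1$ at $u=0$.

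\end{document}
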